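\documentclass[10pt]{amsart}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\sgrad}{sgrad}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Integrability of submersion geodesic flows]
{A short proof of the integrability of submersion geodesic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Jovanovi\'c says that complete integrability of a geodesic flow
passes to the quotient by a free isometric action of a compact group,
provided that the regular horizontal vectors are dense among all horizontal
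vectors. We prove it without action-angle variables and without any analysis
of resonances. By averaging, the common level sets of all first integrals
project onto those of the reduced flow. By Sard's theorem, their isotropy
survives the projection.
\end{abstract}

\maketitle

\section{Introduction}

The geodesic flow of a compact Riemannian manifold $(Q,g)$ is the flow of
the Hamiltonian vector field $\sgrad H$ on $T^*Q$, where $H$ is the kinetic
energy. A Hamiltonian system with $n$ degrees of freedom is called
{\it completely integrable} when it has $n$ smooth integrals in involution
that are independent on an open dense set. More generally, one may start
from an algebra $\FF$ of integrals that is {\it complete} in the sense of
Mishchenko and Fomenko \cite{MF}, so that its regular common level sets are
isotropic. In both cases the regular invariant tori of the geodesic flow
fill an open dense set, denoted by $\reg T^*Q$.

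Let a compact group $G$ act on $Q$ freely and isometrically. Paternain and
Spatzier \cite{PS} and Bazaikin \cite{Baz} found integrable geodesic flows
on particular quotients $Q/G$. Jovanovi\'c \cite[Theorem 4]{Jo} explained
these examples by a general theorem: integrability passes from $Q$ to $Q/G$
whenever $\reg T^*Q$ meets the space of horizontal vectors in a dense subset
(see also the survey \cite{Jo2}).

His proof takes generalized action-angle variables \cite{N} and removes the
resonances by a theorem of Bogoyavlenskij \cite{Bo}, so that $G$ permutes
the tori. It then projects the foliation spanned by the tori and the
$G$--orbits, takes action-angle variables on the quotient, and glues local
commuting integrals. Independently, Zung \cite{Z1, Z2} treated the Poisson
quotient of the phase space. He works with the algebra of all first
integrals, averages them, and counts the generic dimensions of the reduced
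integrals and of the reduced commuting vector fields. This count concerns
generic points, whereas the horizontal vectors form a nowhere dense set.
Feh\'er and Fairon \cite{FF} have given further sufficient conditions for
reduced integrability, in terms of torus actions.

In this note we give a proof in which tori play no role. We follow a single
property through the reduction, namely that the common level sets of
{\it all} first integrals are isotropic. This property implies complete
integrability (section 2) and passes to quotients by compact groups
(section 3). The theorem follows at once (section 4), and bi-quotients serve
as an illustration (section 5). Besides symplectic reduction itself, we quote
only the theorems of Sard, Ehresmann and Lie--Darboux.

The ideas of using all first integrals and of averaging them are taken from
Zung \cite{Z1}, who also notes that extra integrals do not destroy isotropy.
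The cut-off and gluing construction in lemma \ref{commuting} is due to
Brailov and to Bolsinov and Jovanovi\'c \cite[Theorem 1.2]{BJ}, and is also
the last step in \cite{Jo}. We prove it in the form needed here. The
simplification lies in lemmas \ref{fibre} and \ref{descent}, which take the
place of the normal forms, the foliations and the dimension counts.

\section{Local structure of first integrals}

Let $Z$ be a manifold with a $2$--form $\omega$, possibly degenerate, and a
vector field $X$. An {\it integral} is a function $f\in C^\infty(Z)$ with
$Xf=0$. For $x\in Z$ put
\begin{align*}
L(x)&=\{z\in Z:\ f(z)=f(x)\ \text{for all integrals } f\},\\
D_x&=\{\xi\in T_xZ:\ df(\xi)=0\ \text{for all integrals } f\}.
\end{align*}
We call $L(x)$ the {\it level} of $x$. A nonempty open set is {\it uniform}
if $\dim D_x$ is constant on it. We need two elementary facts.

\smallskip
(A) {\it Every nonempty open set contains a uniform set.} Indeed, $\dim D_x$
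is upper semicontinuous, so it is constant near a point where it attains its
minimum over the given set.

\smallskip
(B) {\it On a uniform set $U$ the distribution $D$ is smooth, and each
$L(x)\cap U$ is an embedded submanifold with tangent spaces $D_z$.} Indeed,
near any point of $U$ we have $D=\ker df$, where $f=(f_1,\dots,f_l)$ consists
of independent integrals. In a coordinate box having $f_1,\dots,f_l$ among
its coordinates, every integral is a function of $f$. So the levels cut this
box in the slices $f=\mathrm{const}$.

\begin{dfn}
The system $(Z,\omega,X)$ is {\it isotropic} if $\omega$ vanishes on $D_x$
for a dense set of points $x\in Z$.
\end{dfn}

By (B) and continuity, $\omega$ then vanishes on $D_x$ at every point of
every uniform set. The dimension of $D$ may differ from one uniform set to
another.

In the rest of this section $(N,\omega)$ is a symplectic manifold of
dimension $2m$, the function $h:N\to\R$ is proper, and $X=\sgrad h$. We write
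$\{u,a\}=du(\sgrad a)$. The bracket of two integrals is an integral. The
vector fields in the next proof are the ones used in the non-commutative
Liouville theorem \cite{MF, BJ}.

\begin{lem}\label{fibre}
Let $f=(f_1,\dots,f_l)$ consist of integrals. Suppose that $f(y)$ is a
regular value of $f$, that $D_y=\ker df(y)$, and that $D_y$ is isotropic.
Then the connected component $C$ of $y$ in $f^{-1}(f(y))$ is contained in
$L(y)$.
\end{lem}

\begin{proof}
Let $E$ be the space of those linear combinations $a=\sum c_if_i$,
$c_i\in\R$, for which $\sgrad a(y)\in D_y$. The vectors $\sgrad f_i(y)$ form
a basis of the skew-orthogonal complement of $D_y$, which contains $D_y$.
Hence $\dim E=\dim D_y=\dim C$.

Let $a\in E$. For every integral $u$, the integral $\{u,a\}$ vanishes at $y$,
and therefore on $L(y)$. The flow $\psi_a^t$ of $\sgrad a$ preserves $h$ and
$\omega$, so it is complete and carries integrals to integrals. Thus
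$$
\frac{d}{dt}\,u(\psi_a^t(z))=\{u\circ\psi_a^t,a\}(z)=0,\qquad z\in L(y),
$$
which means that $\psi^t_a$ preserves $L(y)$.

Consequently, for $z\in C\cap L(y)$, the map $a\mapsto\psi_a^1(z)$ sends $E$
into $C\cap L(y)$. Its differential at $0$ is $a\mapsto\sgrad a(z)$, which is
injective because $z$ is a regular point of $f$. So its image contains a
neighborhood of $z$ in $C$. The nonempty closed subset $C\cap L(y)$ of $C$ is
therefore open, and equals $C$.
\end{proof}

\begin{lem}\label{commuting}
If $(N,\omega,\sgrad h)$ is isotropic, then it is completely integrable.
\end{lem}

\begin{proof}
We may assume $m\ge1$. We first show that for every nonempty open set
$U\subset N$ there is a nonempty open set $\OO$ with the following
properties:
\begin{itemize}
\item[(a)] $\OO$ is a union of levels;
\item[(b)] there are commuting, compactly supported integrals
$F_1,\dots,F_m$ that vanish outside $\OO$ and are independent on a dense
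subset of $\OO$;
\item[(c)] every level in $\OO$ meets $U$.
\end{itemize}

Shrink $U$ so that it is uniform and $D=\ker df$ on $U$, where
$f=(f_1,\dots,f_l)$ consists of integrals independent on $U$. Put $r=2m-l$.
By isotropy $r\le m\le l$. Replacing $f_1$ by $\arctan f_1+\delta h$, with
small $\delta>0$, and shrinking $U$ again, we make $f:N\to\R^l$ proper.

The critical values of $f$ then form a closed set, which has measure zero by
Sard's theorem. So the open set $f(U)$ contains a ball $B$ of regular values
over which $f$ has a smooth section $s:B\to U$. A proper submersion onto a
ball is a trivial bundle (Ehresmann's theorem). Hence the component $V$ of
$f^{-1}(B)$ containing $s(B)$ is a trivial bundle over $B$ with compact
connected fibres. By lemma \ref{fibre}, its fibre over $b$ lies in $L(s(b))$.

In particular, the integrals $\{f_i,f_j\}$ are constant on these fibres. They
define a Poisson structure on $B$ for which $f:V\to B$ is a Poisson map. The
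matrix $(\{f_i,f_j\})$ at $s(b)$ represents $\pm\omega$ on the
skew-orthogonal complement of $D_{s(b)}$, where the kernel of $\omega$ is
$D_{s(b)}$. So this Poisson structure has constant rank $l-r=2k$, with
$k=m-r$. By the Lie--Darboux theorem for structures of constant rank
(see \cite{W}), there are coordinates $I_1,\dots,I_r$, $p_1,\dots,p_k$,
$q_1,\dots,q_k$, centered at a point of $B$, whose only nonzero brackets are
$\{p_j,q_j\}=-\{q_j,p_j\}=1$. The $m$ functions
$$
(w_1,\dots,w_m)=(I_1^2,\dots,I_r^2,\ p_1^2+q_1^2,\dots,p_k^2+q_k^2)
$$
commute. Let $\rho=w_1+\dots+w_m$, and take $\varepsilon>0$ such that
$\{\rho\le\varepsilon\}$ is a compact ball in the chart. Put
$\chi(t)=e^{1/(t-\varepsilon)}$ for $t<\varepsilon$ and $\chi(t)=0$
otherwise. The functions $\chi(\rho)w_i$ also commute. On
$\{\rho<\varepsilon\}$ their Jacobian with respect to $w_1,\dots,w_m$ is
$$
\chi(\rho)^m\left(1-\frac{\rho}{(\rho-\varepsilon)^2}\right),
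$$
so they are independent on a dense subset of this ball.

Pull back $\chi(\rho)$ and $\chi(\rho)w_1,\dots,\chi(\rho)w_m$ to $V$ and
extend them by zero. This gives compactly supported integrals
$F_0,F_1,\dots,F_m$ on $N$. The set $\OO=\{F_0>0\}$ satisfies (a) because
$F_0$ is an integral, (b) because $f|_V$ is a Poisson submersion, and (c)
because $z\in L(s(f(z)))$ for $z\in V$.

Now take a maximal family $\OO_1,\OO_2,\dots$ of pairwise disjoint nonempty
open sets satisfying (a) and (b). It is at most countable. Its union is
dense: otherwise we could choose $U$ outside the union, and by (a) and (c)
the resulting set $\OO$ could be added to the family.

Let $F_i^\alpha$ be the integrals attached to $\OO_\alpha$. Choose
$c_\alpha>0$ so that $c_\alpha F_i^\alpha$ has $C^\alpha$--norm at most
$2^{-\alpha}$ for all $i$, with respect to a fixed Riemannian metric on $N$.
Then the $m$ functions $\sum_\alpha c_\alpha F_i^\alpha$ are smooth, and on
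$\OO_\alpha$ they equal $c_\alpha F_i^\alpha$. So they are independent on an
open dense set. They commute with $h$ and with each other on a dense set, and
hence everywhere.
\end{proof}

\section{Submersions}

Let a compact Lie group $G$ act freely on $Z$ and preserve the vector field
$X$. Let $\pi:Z\to N=Z/G$ be the projection and $X_N$ the image of $X$.
Suppose that $\omega=\pi^*\omega_N$ for a $2$--form $\omega_N$ on $N$. The
integrals on $N$ correspond exactly to the $G$--invariant integrals on $Z$.
We use the letters $L$ and $D$ for both systems.

\begin{lem}\label{descent}
{\rm (i)} $\pi(L(x))=L(\pi(x))$ for every $x\in Z$.

{\rm (ii)} If $(Z,\omega,X)$ is isotropic, then so is $(N,\omega_N,X_N)$.
\end{lem}

\begin{proof}
(i) The inclusion $\pi(L(x))\subset L(\pi(x))$ is clear. For the converse,
let $G\cdot x'$ be an orbit that misses $L(x)$. For each point of this orbit,
some integral vanishes at $x$ and exceeds $1$ near that point. By
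compactness, a finite sum of squares of such integrals is an integral $u$
with $u(x)=0$ and $u>1$ on $G\cdot x'$. Take a smooth function $\beta\ge0$ on
$\R$ with $\beta(0)=1$ and $\beta=0$ on $[1,\infty)$. The Haar average
$$
v(z)=\int_G\beta\bigl(u(\gamma\cdot z)\bigr)\,d\gamma
$$
is a $G$--invariant integral with $v(x)>0=v(x')$. Hence
$\pi(x')\notin L(\pi(x))$.

(ii) The group carries integrals to integrals, so $\dim D_x$ is
$G$--invariant. Applying (A) first on $N$ and then on $Z$, we find in every
nonempty open subset of $N$ a uniform set $U$ such that $\pi^{-1}(U)$ is
uniform too. Let $y=\pi(x)\in U$. By (B) and (i),
$$
\pi:\ L(x)\cap\pi^{-1}(U)\longrightarrow L(y)\cap U
$$
is a smooth surjection of manifolds, and it pulls $\omega_N$ back to zero.
So the restriction of $\omega_N$ to $L(y)\cap U$ vanishes at every regular
value of this map. By Sard's theorem the regular values are dense, and the
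restriction vanishes identically. Thus $D_y$ is isotropic.
\end{proof}

\section{The main theorem}

Let a compact Lie group $G$ act freely and isometrically on $(Q,g)$. The
{\it submersion metric} on $Q/G$ is the one for which $Q\to Q/G$ is a
Riemannian submersion. Let $\Phi:T^*Q\to\g^*$ be the moment map of the lifted
action. The metric identifies the submanifold $\Phi^{-1}(0)$ with the bundle
of {\it horizontal} vectors, those orthogonal to the orbits.

We use the standard description of the reduction at zero
(see \cite{MW, PS, Jo2}). The field $\sgrad H$ is $G$--invariant and tangent
to $\Phi^{-1}(0)$, and $\Phi^{-1}(0)/G=T^*(Q/G)$. The canonical form of
$T^*(Q/G)$ pulls back to the restriction of the canonical form of $T^*Q$.
The field $\sgrad H$ projects to $\sgrad H_0$, where $H_0$ is the kinetic
energy of the submersion metric.

\begin{thm}[Jovanovi\'c \cite{Jo}]\label{main}
Let $(Q,g)$ be a compact Riemannian manifold whose geodesic flow is
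completely integrable, in the commutative or the non-commutative sense. Let
$G$ be a compact connected Lie group with a free isometric action on $Q$, and
assume that $\reg T^*Q\cap\Phi^{-1}(0)$ is dense in $\Phi^{-1}(0)$. Then the
submersion metric on $Q/G$ has a completely integrable geodesic flow.
\end{thm}

\begin{proof}
Give $Z=\Phi^{-1}(0)$ the restrictions of the canonical form and of
$\sgrad H$. Let $\FF$ be the given complete family of integrals on $T^*Q$.
At a point $x\in Z\cap\reg T^*Q$, the common kernel of the differentials
$df(x)$, $f\in\FF$, is the tangent space of the invariant torus, and so is
isotropic. This kernel contains the space $D_x\subset T_xZ$, since the
functions in $\FF$ restrict to integrals on $Z$. Such points $x$ are dense,
so the system on $Z$ is isotropic.

By lemma \ref{descent}, the geodesic flow on $T^*(Q/G)$ is isotropic. Its
Hamiltonian $H_0$ is proper because $Q/G$ is compact. Lemma \ref{commuting}
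now gives complete integrability.
\end{proof}

\begin{remark}
One may also take $\reg T^*Q$ to be the union of all open sets $\T^r\times B$
fibred over a ball $B$ by invariant isotropic tori, whether or not $\FF$ is
regular there. The proof is the same. In place of $\FF$ use the coordinates
of $B$, multiplied by a bump function on $B$ and extended by zero.
\end{remark}

\begin{remark}\label{criterion}
The lemmas give an exact criterion at every value of the moment map. Let a
compact Lie group $G$ act freely on a symplectic manifold $M$ with
equivariant moment map $\Phi$, and let $H$ be a proper invariant Hamiltonian.
Then {\it the reduced system on $\Phi^{-1}(\eta)/G_\eta$ is completely
integrable if and only if the system restricted to $\Phi^{-1}(\eta)$ is
isotropic} (compare \cite[Remark 5]{Jo}). For sufficiency, apply lemma
\ref{descent} to the isotropy group $G_\eta$, and then lemma \ref{commuting}.
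For necessity, note that $d\pi(D_x)$ lies in a Lagrangian subspace whenever
the commuting reduced integrals are independent at $\pi(x)$.
\end{remark}

\section{Bi-quotients}

Let $G$ now be a compact connected Lie group with a bi-invariant metric
$\langle\cdot,\cdot\rangle$. Let $K\subset G\times G$ be a closed subgroup
whose action $(k_1,k_2)\cdot\gamma=k_1\gamma k_2^{-1}$ on $G$ is free. In
\cite[Theorem 8]{Jo} the integrability of the geodesic flow on $G/K$ is
deduced from theorem \ref{main}, under the assumption that some horizontal
vector at the identity is a regular element of $\g$. With remark
\ref{criterion} this assumption is not needed.

\begin{cor}
The submersion metric on the bi-quotient $G/K$ has a completely integrable
geodesic flow.
\end{cor}

\begin{proof}
Identify $T^*G$ with $G\times\g$ by the metric and left translations. The
geodesic flow is $(\gamma,\xi)\mapsto(\gamma\exp t\xi,\xi)$, so the
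components of $\xi$ and of $\Ad_\gamma\xi$ are integrals. The common kernel
of their differentials at $(\gamma,\xi)$ consists of the vectors
$(\gamma v,0)$ with $[v,\xi]=0$. On two such vectors the canonical form
equals
$$
\pm\langle\xi,[v_1,v_2]\rangle=\pm\langle[\xi,v_1],v_2\rangle=0.
$$
This holds at every point of $T^*G$. So the system restricted to the
horizontal vectors is isotropic, and remark \ref{criterion} applies.
\end{proof}

The corollary itself is known. Bolsinov and Jovanovi\'c
\cite[Theorem 5.1]{BJ} proved it for $K=K_1\times K_2$ by constructing a
complete algebra of analytic integrals. The general case reduces to theirs on
writing $G/K$ as $\Delta G\backslash(G\times G)/K$, where $\Delta G$ is the
diagonal subgroup.

\end{document}
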